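\documentclass[10pt]{amsart}
\usepackage{amssymb}
\usepackage[colorlinks=false]{hyperref}

\numberwithin{equation}{section}

\theoremstyle{definition}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prp}[thm]{Proposition}
\newtheorem{dfn}[thm]{Definition}
\newtheorem{rmk}[thm]{Remark}
\newtheorem{ntn}[thm]{Notation}
\newtheorem{exa}[thm]{Example}
\newtheorem{pbm}[thm]{Problem}

\newcommand{\af}{\alpha}
\newcommand{\dt}{\delta}
\newcommand{\ep}{\varepsilon}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\N}{\mathbb{Z}_{>0}}
\newcommand{\Mi}{M_{\infty}}
\newcommand{\rc}{\operatorname{rc}}
\newcommand{\QT}{\operatorname{QT}}
\newcommand{\card}{\operatorname{card}}
\newcommand{\Aut}{\operatorname{Aut}}
\newcommand{\her}{\operatorname{her}}
\newcommand{\rank}{\operatorname{rank}}
\newcommand{\spec}{\operatorname{sp}}
\newcommand{\dyn}{\precsim_{A,\alpha}}
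\newcommand{\CGAa}{C^*(G,A,\alpha)}
\newcommand{\andeqn}{\qquad\mbox{and}\qquad}

\title[Dynamical comparison and the Rokhlin property]{A short proof of
the dynamical comparison theorem for actions with forms of the Rokhlin
property}
\author{Claude}
\date{Autonomous unpublished manuscript}


\subjclass[2020]{Primary 46L55; Secondary 46L80.}

\begin{document}

\begin{abstract}
Let $\alpha$ be an action of a finite group $G$ on a simple unital
C*-algebra $A$ with the weak tracial Rokhlin property.
Asadi-Vasfi and Phillips proved that dynamical Cuntz subequivalence to
a purely positive element is the same as Cuntz subequivalence in the
crossed product. For stably finite $A$, they deduced bounds on the
dynamical radius of comparison $\operatorname{rc}(A,\alpha)$.
We give short proofs of both results, and of their analogs for the
Rokhlin property. The tool is the distance from a positive element to
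the set of elements dynamically subequivalent to a fixed one.

We also show that $\operatorname{rc}(A,\alpha)$ is equal to the radius
of comparison of the crossed product for these actions, and that one
step dynamical Cuntz subequivalence need not be transitive.
\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}\label{Sec_Intro}

A basic question about a C*-dynamical system is how much of the
comparison theory of its crossed product is visible in the original
algebra. For actions on compact spaces, Kerr~\cite{Kerr} compares open
sets by cutting one into pieces and translating the pieces into the
other. Bosa, Perera, Wu, and Zacharias~\cite{BPWZ} defined the
corresponding relation $\dyn$ for an action $\af \colon G \to \Aut(A)$
on a C*-algebra. Using it, Asadi-Vasfi and Phillips~\cite{AP} introduced
a dynamical version $\rc(A,\af)$ of Toms's radius of
comparison~\cite{Toms}, along with a variant $\rc'(A,\af)$ in which the
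comparison takes place in the crossed product.

Dynamical subequivalence always implies subequivalence in the crossed
product. The main theorem of~\cite{AP} on finite group actions,
Theorem~7.3 there, is a converse. If $A$ is simple and unital, $\af$ has
the weak tracial Rokhlin property, $a, b \in \Mi(A)_+$, and $0$ is a
limit point of $\spec(b)$, then
\begin{equation}\label{Eq_Main}
a \dyn b
\quad \Longleftrightarrow \quad
a \precsim_{\CGAa} b.
\end{equation}
For stably finite $A$, this leads in Theorem~7.9 of~\cite{AP} to
\begin{equation}\label{Eq_Radii}
\rc(A,\af) = \rc'(A,\af) \leq \rc \bigl( \CGAa \bigr)
 = \frac{\rc(A^{\af})}{\card(G)} \leq \frac{\rc(A)}{\card(G)}.
\end{equation}
Both results have versions for Rokhlin actions on algebras which need
not be simple.

The proof of~(\ref{Eq_Main}) in~\cite{AP} expands an element of the
crossed product in its coefficients, builds from them a matrix over~$A$,
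and checks through a series of norm estimates that this matrix
implements the comparison. The proof of~(\ref{Eq_Radii}) then passes
through an algebraic description of $\rc(A,\af)$, which rests on the
theory of states on preordered semigroups. The purpose of this paper is
to prove (\ref{Eq_Main}) and~(\ref{Eq_Radii}), in full generality,
without those estimates and without the algebraic description.
There are three ingredients.

\emph{\textbf{Orbit sums.}}
Set $N(a) = \bigoplus_{g \in G} \af_{g^{-1}}(a)$. The regular
representation turns $a \precsim_{\CGAa} b$ into
$N(a) \precsim_A N(b)$. We use nothing else about the crossed product
in proving~(\ref{Eq_Main}), so the whole argument takes place in~$A$.

\emph{\textbf{A distance function.}}
Let $\rho_b(x)$ be the distance from $x$ to the set of all $y$ with
$y \dyn b$. Unlike a Cuntz class, this number depends continuously
on~$x$, so errors which tend to zero can be ignored. If
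$(f_g)_{g \in G}$ is a Rokhlin tower with sum~$f$, then
\[
\rho_b (f x f) \approx \rho_b \bigl( f_1 N(x) f_1 \bigr).
\]
We apply this once to~$a$ and once to~$b$.

\emph{\textbf{An explicit remainder.}}
The outcome (Proposition~\ref{P_Key}) is that $N(a) \precsim_A N(b)$
implies $a \dyn b \oplus z$ for every nonzero positive~$z$, with no
condition on~$b$. Since $z$ can be taken small in all quasitraces, the
bounds on $\rc(A,\af)$ follow from its definition.

We also settle two points left open in~\cite{AP}. The first inequality
in~(\ref{Eq_Radii}) is always an equality (Theorem~\ref{T_Radii}), and
one step dynamical Cuntz subequivalence is not transitive in general
(Example~\ref{E_OneStep}). The results of~\cite{AP} on Kerr's
comparison, direct limits, approximately inner actions, and AH~algebras
are not treated here.

Several of the ideas come from earlier work. The plan of moving all
levels of a tower to its base, comparing there, and absorbing the
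remainder in a spectral piece of~$b$ is that of~\cite{AP}. Indeed, the
matrix built there is approximately the cutdown by~$f_1$ of a matrix in
the regular representation. Related matrix models over the base of a
tower appear in \cite{OP} and~\cite{ELNW}, and in the theory of
sequentially split homomorphisms \cite{BS, LO}. The Cuntz semigroups of
these crossed products were studied in \cite{GS} and~\cite{AGP}, and the
last two relations in~(\ref{Eq_Radii}) are due to~\cite{AGP}. Our way of
splitting off the remainder follows Lemma~2.6 of~\cite{AGP}. The
function $\rho_b$ is modeled on approximation numbers and generalized
singular values~\cite{FK}; a version of these indexed by $K_0(A)_+$ is
studied in~\cite{Fuj}.

The paper is arranged as follows. Section~\ref{Sec_Dyn} recalls
dynamical Cuntz comparison and introduces~$\rho_b$.
Section~\ref{Sec_Rok} proves~(\ref{Eq_Main}), and Section~\ref{Sec_rc}
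deduces the bounds on $\rc(A,\af)$. Section~\ref{Sec_CP} proves the new
equality and reproves the two relations from~\cite{AGP}.
Section~\ref{Sec_Open} states the problem which remains. No result
of~\cite{AP} is used in the proofs.

The following notation is fixed for the whole paper.

\begin{ntn}\label{N_Basic}
The group $G$ is finite, $A$ is a nonzero unital C*-algebra, and
$\af \colon G \to \Aut(A)$ is an action. We set $B = \CGAa$, with
standard unitaries $u_g$ and standard conditional expectation
$E \colon B \to A$. Maps are applied to matrices entrywise, and an
element of the algebra multiplies a matrix entrywise. We write
$x^{\oplus n}$ for the direct sum of $n$ copies of~$x$, and $\her(x)$
for the hereditary subalgebra generated by~$x$.
\end{ntn}

\begin{ntn}\label{N_Reg}
The regular representation is the injective unital homomorphism
\[
\pi \colon B \to M_{\card(G)}(A),
\qquad
\pi(x) = \bigl( E(u_g^* x u_h) \bigr)_{g, h \in G}.
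\]
For $a \in M_n(A)$ it gives
$\pi(a) = \bigoplus_{g \in G} \af_{g^{-1}}(a)$, which we call $N(a)$.
\end{ntn}

\section{Dynamical Cuntz comparison and a distance function}
\label{Sec_Dyn}

In this section, we recall the two forms of Cuntz subequivalence and
give the three properties of $\rho_b$ that we need.

For a C*-algebra $D$ and $x, y \in \Mi(D)_+$, the relation
$x \precsim_D y$ means that $x$ is a limit of elements $v y v^*$ with
$v \in \Mi(D)$. We write $x \sim_D y$ if also $y \precsim_D x$, and
$x \ll_D y$ if $x \precsim_D (y - \dt)_+$ for some $\dt > 0$.
The following facts are standard. See Proposition~2.4 of~\cite{Ror},
Section~2 of~\cite{KR}, and Proposition~2.3 of~\cite{ERS}.

\begin{lem}\label{L_Std}
Let $D$ be a C*-algebra and let $x, y \in \Mi(D)_+$.
\begin{enumerate}
\item\label{I_Near}
If $\| x - y \| < t$, then $(x - t)_+ \precsim_D y$.
\item\label{I_Cut}
We have $x \precsim_D y$ if and only if $(x - \ep)_+ \precsim_D y$ for
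all $\ep > 0$, if and only if $(x - \ep)_+ \ll_D y$ for all $\ep > 0$.
\item\label{I_Sum}
The relation $\precsim_D$ respects direct sums, and $x \in \her(y)$
implies $x \precsim_D y$. Also $x + y \precsim_D x \oplus y$, with
equivalence when $x y = 0$.
\item\label{I_Flip}
If $c \in \Mi(D)$ and $t \geq 0$, then
$(c^* c - t)_+ \sim_D (c c^* - t)_+$.
\end{enumerate}
\end{lem}

\begin{dfn}[\cite{BPWZ}; Definition~2.2 of~\cite{AP}]\label{D_Dyn}
A \emph{piecewise translate} of a direct sum
$s = \bigoplus_{j=1}^l x_j$ of elements of $\Mi(A)_+$ is an element
$s' = \bigoplus_{j=1}^l \af_{g_j}(x_j)$ with $g_1, \ldots, g_l \in G$.
A \emph{chain} from $x$ to $y$ is a list of relations
\[
x \ll_A s_1, \quad s_1' \ll_A s_2, \quad \ldots, \quad
s_{m-1}' \ll_A s_m, \quad s_m' \ll_A y,
\]
in which each $s_j'$ is a piecewise translate of~$s_j$. We allow
$m = 0$, meaning $x \ll_A y$. For $a, b \in \Mi(A)_+$, we write
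$a \dyn b$ if for every $\ep > 0$ there is a chain from $(a - \ep)_+$
to~$b$.
\end{dfn}

The formal properties of this relation are known~\cite{BPWZ}.
We include the verification.

\begin{lem}\label{L_Dyn}
Let $a, b, z \in \Mi(A)_+$.
\begin{enumerate}
\item\label{I_Between}
If $a \precsim_A b$ then $a \dyn b$, and if $a \dyn b$ then
$a \precsim_B b$.
\item\label{I_Transl}
If $s'$ is a piecewise translate of~$s$, then $s \dyn s'$ and
$s' \dyn s$.
\item\label{I_Closed}
If $(a - \ep)_+ \dyn b$ for all $\ep > 0$, then $a \dyn b$.
\item\label{I_Trans}
The relation $\dyn$ is transitive.
\item\label{I_Add}
If $a \dyn b$, then $a \oplus z \dyn b \oplus z$.
\end{enumerate}
\end{lem}

\begin{proof}
Part~(\ref{I_Between}) follows from Lemma~\ref{L_Std}(\ref{I_Cut}) and
$\af_g(x) \sim_B x$. For~(\ref{I_Transl}), use the chain
$(s - \ep)_+ \ll_A (s - \ep/2)_+$, $(s' - \ep/2)_+ \ll_A s'$, and
symmetry. Part~(\ref{I_Closed}) holds because
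$((a - \ep)_+ - \ep)_+ = (a - 2\ep)_+$. For~(\ref{I_Trans}), the last
relation $x \ll_A b$ of a chain gives $x \precsim_A (b - \dt)_+$ for
some $\dt > 0$, so the chain can be spliced with any chain starting at
$(b - \dt)_+$. For~(\ref{I_Add}), take a chain from $(a - \ep)_+$
to~$b$, and add the summand $(z - 2^{-j} \ep)_+$ to both $s_j$
and~$s_j'$.
\end{proof}

\begin{dfn}\label{D_rho}
For $b, x \in \Mi(A)_+$, set
\[
\rho_b(x) = \inf \bigl\{ \| x - y \| \colon
   y \in \Mi(A)_+ \mbox{ and } y \dyn b \bigr\}.
\]
\end{dfn}

\begin{lem}\label{L_rho}
Let $b, x, y \in \Mi(A)_+$.
\begin{enumerate}
\item\label{I_Lip}
$| \rho_b(x) - \rho_b(y) | \leq \| x - y \|$.
\item\label{I_Conj}
$\rho_b(v x v^*) \leq \| v \|^2 \rho_b(x)$ for all $v \in \Mi(A)$.
\item\label{I_Move}
If the elements $x_g \in M_n(A)_+$, for $g \in G$, are pairwise
orthogonal, then
\[
\rho_b \Bigl( \sum_{g \in G} x_g \Bigr)
 = \rho_b \Bigl( \bigoplus_{g \in G} \af_{g^{-1}}(x_g) \Bigr).
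\]
\end{enumerate}
\end{lem}

\begin{proof}
Part~(\ref{I_Lip}) is true of the distance to any nonempty set.
Part~(\ref{I_Conj}) holds because $y \dyn b$ implies $v y v^* \dyn b$.
For~(\ref{I_Move}), Lemma~\ref{L_Std}(\ref{I_Near}) and
$\| x - (x - t)_+ \| \leq t$ show that
\[
\rho_b(x) = \inf \bigl\{ t > 0 \colon (x - t)_+ \dyn b \bigr\}.
\]
Now $\bigl( \sum_g x_g - t \bigr)_+ \sim_A \bigoplus_g (x_g - t)_+$,
and $\bigl( \bigoplus_g \af_{g^{-1}}(x_g) - t \bigr)_+$ is a piecewise
translate of this direct sum. Apply Lemma~\ref{L_Dyn}(\ref{I_Transl}).
\end{proof}

We also need the usual source of small elements in simple algebras.
Compare Section~2 of~\cite{Phl}.

\begin{lem}\label{L_Small}
Suppose $A$ is simple and infinite dimensional. Let
$x, z \in \Mi(A)_+$ be nonzero and let $n \in \N$. Then there is
$y \in \her(x)_+$ with $\| y \| = 1$ and $y^{\oplus n} \precsim_A z$.
\end{lem}

\begin{proof}
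The algebra $\her(z)$ is Morita equivalent to the unital algebra~$A$,
so it is infinite dimensional. It therefore contains nonzero orthogonal
positive elements $z_1, \ldots, z_n$. Set $y_0 = x$. Given
$y_{j-1} \neq 0$, use simplicity to choose $r \in \Mi(A)$ with
$c = y_{j-1} r z_j \neq 0$, and set $y_j = c c^*$. Then
$y_j \in \her(y_{j-1})$ and $y_j \sim_A c^* c \precsim_A z_j$.
Thus $y_n^{\oplus n} \precsim_A z_1 + \cdots + z_n \precsim_A z$.
Take $y = y_n / \| y_n \|$.
\end{proof}

\section{Actions with forms of the Rokhlin property}\label{Sec_Rok}

In this section, we prove~(\ref{Eq_Main}). The Rokhlin property and the
weak tracial Rokhlin property are handled by the same argument.

\begin{dfn}[Definitions 7.1 and~7.6 of~\cite{AP}]\label{D_Rok}
Let $F \subseteq A$ be finite and let $\ep > 0$. An
\emph{$(F, \ep)$-tower} is a family $(f_g)_{g \in G}$ of pairwise
orthogonal positive contractions in~$A$ such that
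\[
\| c f_g - f_g c \| < \ep
\andeqn
\| \af_g(f_h) - f_{gh} \| < \ep
\]
for all $c \in F$ and $g, h \in G$. We always write
$f = \sum_{g \in G} f_g$.
\begin{enumerate}
\item
The action has the \emph{Rokhlin property} if for all $F$ and $\ep$
there is an $(F, \ep)$-tower of projections with $f = 1$.
\item
For simple~$A$, the action has the \emph{weak tracial Rokhlin property}
if for all $F$ and~$\ep$, and all $x \in A_+$ with $\| x \| = 1$, there
is an $(F, \ep)$-tower with $1 - f \precsim_A x$ and
$\| f x f \| > 1 - \ep$.
\end{enumerate}
\end{dfn}

\begin{dfn}\label{D_Adm}
We call $z \in \Mi(A)_+$ \emph{admissible} if for all $F$ and~$\ep$,
and all $n \in \N$, there is an $(F, \ep)$-tower with
$(1 - f)^{\oplus n} \precsim_A z$.
\end{dfn}

\begin{rmk}\label{R_Cases}
There are two cases to keep in mind.
\begin{itemize}
\item[(R)]
The action has the Rokhlin property. Then $0$ is admissible.
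\item[(W)]
The algebra is simple and infinite dimensional, and the action has the
weak tracial Rokhlin property. Then every nonzero $z$ is admissible, by
Lemma~\ref{L_Small} with $x = 1_A$.
\end{itemize}
A weak tracial Rokhlin action on a matrix algebra falls under~(R).
Indeed, a limit of towers then consists of equal orthogonal scalars with
nonzero sum, so $G$ is trivial.
\end{rmk}

\begin{ntn}\label{N_Seq}
Given a finite set~$F$, an integer~$n$, and an admissible element~$z$,
a \emph{sequence of towers for $(F, n, z)$} is a choice, for each
$k \in \N$, of an $(F, 1/k)$-tower with
$(1 - f)^{\oplus n} \precsim_A z$. We omit $k$ from the notation. For
numbers or matrices depending on~$k$, we write $x \approx y$ if
$x - y \to 0$ as $k \to \infty$. Since $0 \leq 1 - f^2 \leq 2 (1 - f)$,
we also have $(1 - f^2)^{\oplus n} \precsim_A z$.
\end{ntn}

\begin{prp}\label{P_Key}
Let $z$ be admissible, and let $a, b \in M_n(A)_+$ satisfy
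$N(a) \precsim_A N(b)$. Then $a \dyn b \oplus z$.
\end{prp}

\begin{proof}
Let $\ep > 0$. Choose $v \in M_{n \card(G)}(A)$ with
$\| N(a) - v N(b) v^* \| < \ep$. Let $F$ be the set of entries of $a$,
$a^{1/2}$, $b$, and~$v$, and take a sequence of towers for $(F, n, z)$.

For $x = a$ and for $x = b$, we have
\[
f x f \approx \sum_{g \in G} f_g x f_g
\andeqn
\bigoplus_{g \in G} \af_{g^{-1}}(f_g x f_g) \approx f_1 N(x) f_1.
\]
The first relation holds because $f_g x f_h \approx x f_g f_h = 0$ for
$g \neq h$, and the second because $\af_{g^{-1}}(f_g) \approx f_1$.
The elements $f_g x f_g$ are pairwise orthogonal, so parts
(\ref{I_Lip}) and~(\ref{I_Move}) of Lemma~\ref{L_rho} give
\begin{equation}\label{Eq_Base}
\rho_b(f x f) \approx \rho_b \bigl( f_1 N(x) f_1 \bigr).
\end{equation}
Use~(\ref{Eq_Base}) for~$a$ at the second step and for~$b$ at the sixth
step, Lemma~\ref{L_rho}(\ref{I_Conj}) at the fifth step,
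$f b f \precsim_A b$ at the last step, and
Lemma~\ref{L_rho}(\ref{I_Lip}) at the others, to get
\[
\begin{split}
\rho_b \bigl( a^{1/2} f^2 a^{1/2} \bigr)
& \approx \rho_b(f a f)
  \approx \rho_b \bigl( f_1 N(a) f_1 \bigr)
\\
& \leq \ep + \rho_b \bigl( f_1 v N(b) v^* f_1 \bigr)
  \approx \ep + \rho_b \bigl( v f_1 N(b) f_1 v^* \bigr)
\\
& \leq \ep + \| v \|^2 \rho_b \bigl( f_1 N(b) f_1 \bigr)
  \approx \ep + \| v \|^2 \rho_b(f b f)
  = \ep.
\end{split}
\]
So, for some~$k$, there is $y \dyn b$ with
$\| a^{1/2} f^2 a^{1/2} - y \| < 2 \ep$. Then $a$ is at distance less
than $2 \ep$ from $y + a^{1/2} (1 - f^2) a^{1/2}$, whence
\[
(a - 2 \ep)_+
 \precsim_A y + a^{1/2} (1 - f^2) a^{1/2}
 \precsim_A y \oplus z
 \dyn b \oplus z.
\]
As $\ep$ is arbitrary, Lemma~\ref{L_Dyn}(\ref{I_Closed}) finishes the
proof.
\end{proof}

The next theorem contains Theorem~7.3 and Proposition~7.7 of~\cite{AP}.

\begin{thm}\label{T_Main}
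Let $\af$ be an action of a finite group $G$ on a unital
C*-algebra~$A$, and let $a, b \in \Mi(A)_+$. Suppose either that $\af$
has the Rokhlin property, or that $A$ is simple, $\af$ has the weak
tracial Rokhlin property, and $0$ is a limit point of $\spec(b)$.
Then the following are equivalent:
\begin{enumerate}
\item\label{I_M1}
$a \dyn b$.
\item\label{I_M2}
$a \precsim_{\CGAa} b$.
\item\label{I_M3}
$N(a) \precsim_A N(b)$.
\end{enumerate}
\end{thm}

\begin{proof}
Lemma~\ref{L_Dyn}(\ref{I_Between}) shows that (\ref{I_M1})
implies~(\ref{I_M2}), and applying $\pi$ shows that (\ref{I_M2})
implies~(\ref{I_M3}). Assume~(\ref{I_M3}). In the Rokhlin case, take
$z = 0$ in Proposition~\ref{P_Key}.

In the other case, $\spec(b)$ is infinite, so (W) holds. Let $\ep > 0$.
Since $N$ commutes with functional calculus, there is $\dt > 0$ with
$N((a - \ep)_+) \precsim_A N((b - \dt)_+)$. The element
$z = b (\dt - b)_+$ is nonzero because $\spec(b)$ meets $(0, \dt)$, so
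it is admissible. It lies in $\her(b)$ and is orthogonal to
$(b - \dt)_+$. By Proposition~\ref{P_Key},
\[
(a - \ep)_+ \dyn (b - \dt)_+ \oplus z \precsim_A b.
\]
Now (\ref{I_M1}) follows from Lemma~\ref{L_Dyn}(\ref{I_Closed}).
\end{proof}

The proof translates pieces twice, first to the base of the tower and
then back. One translation is not enough, even for Rokhlin actions.
Following Definition~2.3 of~\cite{AP}, write
$a \precsim_{A, \af, 0} b$ if for every $\ep > 0$ there are $s$ and a
piecewise translate $s'$ of~$s$ with $(a - \ep)_+ \precsim_A s$ and
$s' \ll_A b$. Transitivity of this one step relation is left open
in~\cite{AP}.

\begin{exa}\label{E_OneStep}
Let $G = \Z / 2 \Z$ act on $A = C(S^2) \oplus C(S^2)$ by exchanging the
summands. This action has the Rokhlin property. Let
$p \in M_2(C(S^2))$ be the Bott projection and set $q = 1_{M_2} - p$.
Moving one summand at each step gives
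\[
(p, q) \precsim_{A, \af, 0} (1_{M_2}, 0) \precsim_{A, \af, 0} (1, 1).
\]
Suppose that $(p, q) \precsim_{A, \af, 0} (1, 1)$. Group the summands
of~$s$ into a part $(x_1, x_2)$ which is not moved and a part
$(y_1, y_2)$ which is. Over $C(S^2)$, we get
\[
p \precsim x_1 \oplus y_1, \qquad
q \precsim x_2 \oplus y_2, \qquad
x_1 \oplus y_2 \precsim 1, \qquad
x_2 \oplus y_1 \precsim 1.
\]
At each point the four ranks add up to at most~$2$, so
$\rank(x_1) + \rank(y_1) = 1$ everywhere. The open sets
$\{ x_1 \neq 0 \}$ and $\{ y_1 \neq 0 \}$ thus partition~$S^2$, and one
of them is empty. Therefore $p \precsim 1$, which is false because the
Bott line bundle is nontrivial. So $\precsim_{A, \af, 0}$ is not
transitive.
\end{exa}

\section{The dynamical radius of comparison}\label{Sec_rc}

In this section, we deduce the bounds on $\rc(A, \af)$ from
Proposition~\ref{P_Key}.

For a unital C*-algebra~$D$, let $\QT(D)$ be the space of normalized
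$2$-quasitraces, extended to matrices without renormalizing. Set
$d_{\tau}(x) = \lim_{m \to \infty} \tau(x^{1/m})$ for $\tau \in \QT(D)$
and $x \in \Mi(D)_+$. We use the following standard facts~\cite{BH}.
The space $\QT(D)$ is compact and convex, and it is nonempty if $D$ is
stably finite. Each $d_{\tau}$ is additive on direct sums, is monotone
for~$\precsim_D$, and satisfies
$d_{\tau}(x) = \sup_{\dt > 0} d_{\tau}((x - \dt)_+)$. As functions
of~$\tau$, $\tau(x)$ is continuous and $d_{\tau}(x)$ is lower
semicontinuous.

Let $\QT(A)^{\af}$ be the set of invariant quasitraces, and let
$I_{\af}(b)$ be the closed invariant ideal of $\Mi(A)$ generated by~$b$.

\begin{dfn}[\cite{Toms}; Definitions 3.4 and~3.9 of~\cite{AP}]
\label{D_rc}
Let $r \geq 0$.
\begin{enumerate}
\item
A unital C*-algebra $D$ has \emph{$r$-comparison} if $x \precsim_D y$
for all $x, y \in \Mi(D)_+$ such that $d_{\tau}(x) + r < d_{\tau}(y)$
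for every $\tau \in \QT(D)$.
\item
The system $(A, \af)$ has \emph{dynamical $r$-comparison} if $a \dyn b$
for all $a, b \in \Mi(A)_+$ such that
\begin{equation}\label{Eq_Gap}
a \in I_{\af}(b)
\andeqn
d_{\tau}(a) + r < d_{\tau}(b) \mbox{ for every } \tau \in \QT(A)^{\af}.
\end{equation}
\item
It has \emph{$r$-comparison in the crossed product} if (\ref{Eq_Gap})
implies $a \precsim_B b$.
\end{enumerate}
The infima of the numbers $r$ with these properties are $\rc(D)$,
$\rc(A, \af)$, and $\rc'(A, \af)$, respectively, with
$\inf \varnothing = \infty$.
\end{dfn}

For the rest of the paper, we assume that every nonzero quotient of $A$
is stably finite, and that (R) or~(W) of Remark~\ref{R_Cases} holds.
In particular, $\QT(A)^{\af} \neq \varnothing$, since quasitraces can be
averaged over~$G$.

\begin{lem}\label{L_Room}
Assume~(W). Let $b \in M_n(A)_+$ be nonzero and let $\eta > 0$. Then
there are $c, z \in M_n(A)_+$ with $z \neq 0$ such that
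$c \oplus z \precsim_A b$ and $d_{\tau}(b) \leq d_{\tau}(c) + \eta$ for
all $\tau \in \QT(A)$.
\end{lem}

\begin{proof}
Choose $m > 1 / \eta$. Lemma~\ref{L_Small} gives $y \in \her(b)_+$ with
$\| y \| = 1$ and $y^{\oplus m} \precsim_A 1_A$, so that
$d_{\tau}(y) \leq \eta$ for all~$\tau$. In $M_n(A)$, set
\[
h = \bigl( \tfrac{1}{2} - y \bigr)_+, \qquad
z = \bigl( y - \tfrac{1}{2} \bigr)_+, \andeqn
c = h b h.
\]
Since $h \in \C 1 + \her(b)$, the elements $c$ and $z$ lie in $\her(b)$.
They are orthogonal, so $c \oplus z \precsim_A b$. Since
$h^2 + y \geq \frac{1}{4}$, we also have
$b \precsim_A b^{1/2} (h^2 + y) b^{1/2} \precsim_A c \oplus y$.
\end{proof}

\begin{prp}\label{P_Upper}
We have
\[
\rc(A, \af) = \rc'(A, \af) \leq \rc(B)
\andeqn
\rc(A, \af) \leq \frac{\rc(A)}{\card(G)}.
\]
\end{prp}

\begin{proof}
Lemma~\ref{L_Dyn}(\ref{I_Between}) gives
$\rc'(A, \af) \leq \rc(A, \af)$. Quasitraces on $B$ restrict to
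invariant quasitraces on~$A$, so $\rc'(A, \af) \leq \rc(B)$.

Now suppose either that $(A, \af)$ has $r$-comparison in the crossed
product, or that $A$ has $(\card(G) r)$-comparison. It remains to show
that $\rc(A, \af) \leq r$. Under either assumption, (\ref{Eq_Gap})
implies $N(a) \precsim_A N(b)$. Under the first, apply~$\pi$. Under the
second, use $d_{\tau}(N(x)) = \card(G) \, d_{\overline{\tau}}(x)$, where
$\overline{\tau} \in \QT(A)^{\af}$ is the average of $\tau \in \QT(A)$
over~$G$.

In case~(R), Proposition~\ref{P_Key} with $z = 0$ now gives dynamical
$r$-comparison. In case~(W), let $\eta > 0$ and suppose that
(\ref{Eq_Gap}) holds with $r + \eta$ in place of~$r$. Then $b \neq 0$.
With $c$ and $z$ as in Lemma~\ref{L_Room}, we have
$d_{\tau}(a) + r < d_{\tau}(c)$ for all $\tau \in \QT(A)^{\af}$.
In particular $c \neq 0$, so $a \in I_{\af}(c)$ by simplicity. Hence
$N(a) \precsim_A N(c)$, and Proposition~\ref{P_Key} gives
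$a \dyn c \oplus z \precsim_A b$. Thus $\rc(A, \af) \leq r + \eta$.
\end{proof}

Together with the last two relations in~(\ref{Eq_Radii}), which
\cite{AP} quotes from~\cite{AGP}, this already proves Theorem~7.9
of~\cite{AP}.

\section{The radius of comparison of the crossed product}\label{Sec_CP}

In this section, we show that $\rc(B) = \rc'(A, \af)$, and we recover
the relations from~\cite{AGP}. We will use the fact that for every
$\eta > 0$ there is an admissible $z$ with $d_{\tau}(z) \leq \eta$ for
all $\tau \in \QT(A)$. In case~(R) take $z = 0$, and in case~(W) use
Lemma~\ref{L_Small}.

\begin{lem}\label{L_Dense}
Let $z$ be admissible, let $x \in M_n(B)_+$, and let $\ep > 0$. Then
there is $a \in \Mi(A)_+$ such that $a \precsim_B x$ and
$(x - \ep)_+ \precsim_B a \oplus z$.
\end{lem}

\begin{proof}
Let $F$ be the set of entries of $\pi(x)$, and take a sequence of towers
for $(F, n, z)$. For $c \in F$ and $g \neq 1$, we have
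$f_1 c u_g f_1 \approx c f_1 f_g u_g = 0$. Each entry of $u_g^* x u_h$
has all its coefficients in~$F$, so
$f_1 u_g^* x u_h f_1 \approx f_1 E(u_g^* x u_h) f_1$. Therefore the
block column $w = \bigl( (f_1 u_g^*)^{\oplus n} \bigr)_{g \in G}$
satisfies
\[
w x w^* \approx f_1 \pi(x) f_1
\andeqn
x^{1/2} w^* w x^{1/2} \approx x^{1/2} f^2 x^{1/2}.
\]
Fix $k$ for which both errors are less than $\ep / 3$, and set
$a = (f_1 \pi(x) f_1 - \ep / 3)_+$. Then
$a \precsim_B w x w^* \precsim_B x$. Also
$\| w x w^* - a \| < 2 \ep / 3$, so Lemma~\ref{L_Std} gives
\[
y := \bigl( x^{1/2} w^* w x^{1/2} - 2 \ep / 3 \bigr)_+
 \sim_B ( w x w^* - 2 \ep / 3 )_+
 \precsim_B a.
\]
Finally, $x$ is at distance less than $\ep$ from
$y + x^{1/2} (1 - f^2) x^{1/2}$, so
$(x - \ep)_+ \precsim_B a \oplus z$.
\end{proof}

\begin{prp}\label{P_Lower}
We have $\rc(B) \leq \rc'(A, \af)$.
\end{prp}

\begin{proof}
Suppose $(A, \af)$ has $r$-comparison in the crossed product, and let
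$\eta > 0$. Let $x, y \in \Mi(B)_+$ satisfy
$d_{\sigma}(x) + r + 2 \eta < d_{\sigma}(y)$ for all
$\sigma \in \QT(B)$. Given $\ep > 0$, we show that
$(x - 2 \ep)_+ \precsim_B y$.

Set $j(t) = \min(1, t / \ep)$, so that
$d_{\sigma}((x - \ep)_+) \leq \sigma(j(x)) \leq d_{\sigma}(x)$.
The open sets
\[
\bigl\{ \sigma \in \QT(B) \colon
  \sigma(j(x)) + r + 2 \eta < d_{\sigma}((y - \dt)_+) \bigr\}
\]
increase as $\dt$ decreases to~$0$, and they cover $\QT(B)$. By
compactness, we can fix $\dt > 0$ for which this set is all of $\QT(B)$.

Choose an admissible $z$ with $d_{\tau}(z) \leq \eta$ for all
$\tau \in \QT(A)$. Lemma~\ref{L_Dense}, applied to $(x - \ep)_+$ and
to~$y$, gives $a, b \in \Mi(A)_+$ with
\[
a \precsim_B (x - \ep)_+, \quad
(x - 2 \ep)_+ \precsim_B a \oplus z, \quad
b \precsim_B y, \quad
(y - \dt)_+ \precsim_B b \oplus z.
\]
For every $\sigma \in \QT(B)$, we get
\[
d_{\sigma}(a \oplus z) + r
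 \leq d_{\sigma}((x - \ep)_+) + r + \eta
 < d_{\sigma}((y - \dt)_+) - \eta
 \leq d_{\sigma}(b).
\]
Each $\tau \in \QT(A)^{\af}$ is the restriction of
$\card(G)^{-1} \tau \circ \pi \in \QT(B)$, so
$d_{\tau}(a \oplus z) + r < d_{\tau}(b)$ for all such~$\tau$.
It follows that $I_{\af}(b) = \Mi(A)$. For otherwise $b$ would vanish in
a nonzero equivariant quotient of~$A$, and averaging a quasitrace on
that quotient would give an invariant $\tau$ with $d_{\tau}(b) = 0$.
Therefore
$(x - 2 \ep)_+ \precsim_B a \oplus z \precsim_B b \precsim_B y$.
This proves that $\rc(B) \leq r + 2 \eta$.
\end{proof}

The next lemma is from~\cite{AGP}. We give a proof, quoting from there
only a result which does not involve actions, namely the following case
of Theorem~2.18. If $D$ is stably finite and unital, and $p \in D$ is a
full projection with $\sigma(p) = \lambda$ for all $\sigma \in \QT(D)$,
then $\rc(p D p) = \rc(D) / \lambda$.

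\begin{lem}\label{L_Fix}
We have $\rc(A^{\af}) = \card(G) \rc(B)$.
\end{lem}

\begin{proof}
Set $n = \card(G)$ and $p = \frac{1}{n} \sum_{g \in G} u_g$. The map
$c \mapsto c p$ is an isomorphism from $A^{\af}$ to $p B p$, and $B$ is
stably finite because it embeds in $M_n(A)$. So it suffices to show that
$p$ is full and that $\sigma(p) = 1 / n$ for all $\sigma \in \QT(B)$.

Let $\eta \in (0, 1)$, and choose $z$ as at the start of this section.
Take a sequence of towers for $(\varnothing, n, z)$, and let $v$ be the
column $(n^{1/2} p f_g)_{g \in G}$. We have $f_g u_h f_g \approx 0$ for
$h \neq 1$, and $p f_g^2 p = p \af_h(f_g)^2 p \approx p f_{hg}^2 p$ for
all~$h$. Therefore
\[
v^* v \approx f^2
\andeqn
v v^* \approx (p f^2 p)^{\oplus n}.
\]
Thus $1 \approx v^* v + (1 - f^2)$ and
$p^{\oplus n} \approx v v^* + (p (1 - f^2) p)^{\oplus n}$. Since
$v^* v \sim_B v v^*$ is subequivalent to both $1$ and $p^{\oplus n}$,
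Lemma~\ref{L_Std}(\ref{I_Near}) gives
\[
1 \precsim_B p^{\oplus n} \oplus z
\andeqn
p^{\oplus n} \precsim_B 1 \oplus z.
\]
Hence $| n \sigma(p) - 1 | \leq \eta$ for all~$\sigma$. Since $\eta$ is
arbitrary, $\sigma(p) = 1 / n$.

In case~(R) we have $z = 0$, so $p$ is full. In case~(W), suppose $p$
generates a proper ideal $J$ of~$B$. The map $A \to B / J$ is isometric
by simplicity, and $f^2 \approx v^* v \in J$, so $f \approx 0$. For
large~$k$ we get $1 \sim_A 1 - f \precsim_A z$, contradicting
$d_{\tau}(z) < 1$.
\end{proof}

\begin{thm}\label{T_Radii}
Let $\af$ be an action of a finite group $G$ on a unital
C*-algebra~$A$. Suppose either that every nonzero quotient of $A$ is
stably finite and $\af$ has the Rokhlin property, or that $A$ is simple
and stably finite and $\af$ has the weak tracial Rokhlin property. Then
\[
\rc(A, \af) = \rc'(A, \af) = \rc \bigl( \CGAa \bigr)
 = \frac{\rc(A^{\af})}{\card(G)} \leq \frac{\rc(A)}{\card(G)}.
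\]
\end{thm}

\begin{proof}
By Remark~\ref{R_Cases}, the standing assumptions of
Section~\ref{Sec_rc} hold. Combine Proposition~\ref{P_Upper},
Proposition~\ref{P_Lower}, and Lemma~\ref{L_Fix}.
\end{proof}

\section{An open problem}\label{Sec_Open}

After Theorem~7.9 of~\cite{AP}, it is asked whether the two inequalities
in~(\ref{Eq_Radii}) must be equalities. Theorem~\ref{T_Radii} answers
this for the first. We do not know the answer for the second, which can
now be stated without reference to the crossed product or the fixed
point algebra.

\begin{pbm}
Under the hypotheses of Theorem~\ref{T_Radii}, is it always true that
$\rc(A) = \card(G) \rc(A, \af)$?
\end{pbm}

\end{document}
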